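\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Ge}{\mathbb{G}}
\newcommand{\Pa}{{\mathbb{P}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\oZ}{\overline{\Z}}
\newcommand{\abb}{\mathrm{ab}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Rep}{\mathbf{Rep}\,}
\newcommand{\Ah}{{\mathcal A}}
\newcommand{\hAh}{\hat{\Ah}}
\newcommand{\hA}{\hat{A}}
\newcommand{\Eh}{{\mathcal E}}
\newcommand{\Ih}{{\mathcal I}}
\newcommand{\Lh}{{\mathcal L}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\Yh}{\mathcal{Y}}
\newcommand{\Zh}{\mathcal{Z}}
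\newcommand{\emm}{\mathfrak{m}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\eB}{\mathfrak{B}}
\newcommand{\eX}{{\mathfrak X}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\newenvironment{rem}{\par\medskip\noindent {\bf Remark}}{\par\medskip}
\newenvironment{proof}{\par\noindent {\bf Proof}}{\mbox{}\hfill$\Box$\par\medskip}

\begin{document}
\title{Functions modulo $p^n$ and $p$-adic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The monodromy of a flat bundle on a compact Riemann surface is found by comparing the values of a horizontal frame at two points of the universal covering over the base point. The result does not depend on the frame, because two horizontal frames differ by a constant matrix.

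Deninger and Werner \cite{DW1} found a $p$-adic version of this construction. For a smooth projective curve $X$ over $\oQ_p$ they introduce a category $\eB_{X_{\C_p}}$ of vector bundles on $X_{\C_p}$. Its objects have an integral model which, for each $n$, becomes trivial modulo $p^n$ on some ``covering'' $\Yh$ of a model of $X$. Their main theorem (\cite{DW1} Theorem 23, completed by Theorems 25 and 26) provides an exact tensor functor $\rho$ from $\eB_{X_{\C_p}}$ to continuous $\C_p$-representations of $\pi_1 (X,x)$, compatible with pullback and Galois conjugation. In the case of good reduction, $\rho$ gives Tate's characters on line bundles of degree zero, and the Hodge--Tate map on extensions of $\Oh$ by $\Oh$. There are parallel statements for abelian varieties with good reduction.

In this paper we give a short proof of all these assertions.

The difficulty is that two frames modulo $p^n$ differ by a matrix of functions on the reduction $\Yh_n$ of $\Yh$ modulo $p^n$, and such functions need not be constant. In \cite{DW1} every covering is therefore dominated by a cohomologically flat one, using normalization and a theorem of Raynaud \cite{R}. The later paper \cite{DW2} expresses $\rho$ as a parallel transport and constructs such ``good'' coverings in three ways: by Lipman's resolution together with Raynaud's theorem, by Epp's theorem, and by semistable reduction. In higher dimension, \cite{DW4} passes to models with reduced special fibre. W\"urthen \cite{Wu} and Mann and Werner \cite{MW} work on the generic fibre instead, and obtain the constancy of functions from Scholze's primitive comparison theorem. These later papers also treat larger classes of bundles, which we do not consider. Recently Gabber and Lodh \cite{GL} extended Raynaud's criterion to all dimensions. Their proof studies the valuations along the special fibre of a normal model.

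Our starting point is that the functions do not have to be constant. It is enough that they have the same {\it value} at any two points in one component of the generic fibre, and this holds on every covering. If $f$ took the values $0$ and $a \neq 0$, then after a single blow-up the ratio $(f:a)$ would be a nonconstant map of degree zero from a connected curve to $\Pa^1$. The statement itself could be deduced from the results just quoted. The point is that this argument uses none of them. It needs only that connectedness and degree are preserved under specialization, and it involves no normalization. Since the statement applies to all coverings at once, $\rho_E$ is characterized by the rule
\[
s (\gamma y) = \rho_E (\gamma) \, s (y)
\]
for all sections $s$ modulo $p^n$ on all coverings. Independence of choices and the functorial properties can be read off from this rule.

The paper is organized as follows.

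In section 2 we prove the lemma on values of functions.

In section 3 we construct $\rho$ for smooth projective varieties of any dimension, so that curves and abelian varieties are treated together, and we prove its properties. Formula (\ref{eq:frame}) there is the parallel transport formula of \cite{DW2}. The comparison of two models by a closure, and the arguments for the degree on curves and for part {\bf f} of theorem \ref{main}, follow \cite{DW1}. They are given in full, and no result of \cite{DW1} is assumed.

In section 4 we obtain both Tate's character and the Hodge--Tate map from one computation. Section 5 contains two questions.

\section{Functions modulo $p^n$ and their values}

Let $\oZ_p$ and $\eo$ be the rings of integers of $\oQ_p$ and $\C_p$. Let $\emm$ be the maximal ideal of $\oZ_p$, let $k$ be its residue field, and put $\eo_n = \eo / p^n \eo = \oZ_p / p^n \oZ_p$. The subscripts $\eo$, $\C_p$, $k$ and $n$ denote base change to $\eo$, $\C_p$, $k$ and $\eo_n$.

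A {\it variety} is an integral proper $\oQ_p$-scheme. A {\it model} of a variety is a finitely presented, flat and proper $\oZ_p$-scheme having it as generic fibre. If $\Yh$ is proper over $\oZ_p$ with generic fibre $Y$, we identify $Y (\oQ_p)$ with $\Yh (\oZ_p)$. Thus a function on $\Yh_n$, or a section of a bundle on $\Yh_n$, has a value modulo $p^n$ at each $y \in Y (\oQ_p)$.

We use three standard facts. Finitely presented data over $\oZ_p$ are defined over the ring of integers of a finite extension of $\Q_p$, so the first two reduce to the noetherian case.

\begin{itemize}
\item[(A)] Let $\Yh$ be proper and finitely presented over $\oZ_p$. The schematic closure of a subvariety of its generic fibre is a model of that subvariety. Blowing up a model in an ideal of finite type containing a power of $p$ gives a model of the same variety. (Both constructions commute with flat base change and give schemes without $p$-torsion.)
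\item[(B)] The special fibre of a model is connected. This is Zariski's connectedness theorem, \cite{EGA} \S\,4.3.
\item[(C)] Let $\Yh$ be a model of a possibly singular curve, and let $\Lh$ be a line bundle on $\Yh$ or on $\Yh_{\eo}$. The degree of $\Lh$ on the generic fibre equals $\sum m_i \deg (\Lh |_{C_i})$, where the $C_i$ are the reduced irreducible components of $\Yh_k$ and $m_i \ge 1$ are their multiplicities, \cite{BLR} \S\,9.1.
\end{itemize}

\begin{lemma}
\label{values}
Let $\Yh$ be proper and finitely presented over $\oZ_p$, and let $y , y'$ be $\oQ_p$-points of the same irreducible component of its generic fibre. Then $f (y) = f (y')$ in $\eo_n$ for every $f \in \Gamma (\Yh_n , \Oh)$.
\end{lemma}

\begin{proof}
Suppose not. After subtracting a constant, $f (y) = 0$ and $f (y')$ is the class of some $a \in \oZ_p$ with $p^n / a \in \emm$. Two points of a variety lie on an irreducible curve (\cite{Mu} \S\,6). Restricting to the closure of such a curve, we may assume by (A) that $\Yh$ is a model of a curve.

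Lift $f$ to functions $f_i$ on the members $U_i$ of an open cover of $\Yh$. Since $a$ divides $p^n$, the ideals $(f_i , a)$ glue to an ideal $\Ih$ containing $p^n$. After blowing up $\Ih$ we may assume that it is invertible. Then we have morphisms $(f_i : a) : U_i \to \Pa^1$. The differences $f_i - f_j$ lie in $p^n \Oh \subset \emm \Ih$, so the $f_i$ define one global section of $\Ih_k = \Ih / \emm \Ih$. Hence on the special fibre our morphisms glue to a morphism
\[
\varphi : \Yh_k \longrightarrow \Pa^1_k \quad \mbox{with} \quad \varphi^* \Oh (1) = \Ih_k \; .
\]
The degree of $\varphi^* \Oh (1)$ on a component of $\Yh_k$ is zero if $\varphi$ contracts the component, and positive otherwise. As $\Ih$ is trivial on the generic fibre, (C) shows that every component is contracted. By (B) the image of $\varphi$ is a single point. But $\varphi$ sends the reductions of $y$ and $y'$ to $(0:1)$ and $(1:1)$, a contradiction.
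\end{proof}

\begin{rem}
The ring $\Gamma (\Yh_n , \Oh)$ can be larger than $\eo_n$. This happens for the model of $\Pa^1$ in which the sections $0$ and $\infty$ are identified modulo $p$, since there $H^1 (\Yh , \Oh) = \eo_1$.
\end{rem}

\section{Vector bundles and their representations}

From now on $X$ is a smooth projective variety with a point $x \in X (\oQ_p)$. It has a model by (A). We recall the definitions of \cite{DW1} \S\S\,5, 6, which make sense in any dimension.

A {\it covering} of a model $\eX$ of $X$ is a finitely presented proper morphism $\Yh \to \eX$ with an action of a finite group $G$ on $\Yh$ over $\eX$, such that the generic fibre $Y \to X$ is a $G$-torsor. Coverings are stable under fibre products over $\eX$ and under pullback along morphisms of models. The group $G$ will play no further role. We use only that $Y \to X$ is finite \'etale and surjective, so that $\pi_1 (X,x)$ acts on the fibre $Y_x \subset Y (\oQ_p)$. Each orbit lies in one connected component of $Y$, and this component is irreducible since $Y$ is smooth.

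Let $\Eh$ be a vector bundle of rank $r$ on $\eX_{\eo}$. Its fibre $\Eh_x$ is a free $\eo$-module. By a {\it section} of $\Eh$ over $\Yh_n$ we mean a global section of its pullback to $\Yh_n$. A {\it frame} over $\Yh_n$ is an isomorphism from $\Oh^r$ onto this pullback.

\begin{defn}
1) The category $\eB_{\eX_{\eo}}$ consists of the vector bundles $\Eh$ on $\eX_{\eo}$ such that for each $n \ge 1$ there is a covering $\Yh \to \eX$ and a frame of $\Eh$ over $\Yh_n$.\\
2) The category $\eB_{X_{\C_p}}$ consists of the bundles on $X_{\C_p}$ isomorphic to the generic fibre of an object of $\eB_{\eX_{\eo}}$ for some model $\eX$.\\
3) Let $A$ be the generic fibre of an abelian scheme $\Ah$ over $\oZ_p$. The subcategory $\eB^{\abb}_{A_{\C_p}} \subset \eB_{A_{\C_p}}$ is obtained by allowing only the model $\Ah$, and only the multiplication maps $N : \Ah \to \Ah$, $N \ge 1$, as coverings.\\
In each case the morphisms are all homomorphisms of vector bundles.
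\end{defn}

The category attached to an abelian variety in \cite{DW1} is our $\eB^{\abb}_{A_{\C_p}}$.

\begin{prop}
\label{rule}
For $\Eh$ in $\eB_{\eX_{\eo}}$ there is a unique map $\rho_{\Eh} : \pi_1 (X,x) \to \End_{\eo} \Eh_x$ such that
\begin{equation}
\label{eq:rule}
s (\gamma y) = \rho_{\Eh} (\gamma) \, s (y) \quad \mbox{in} \; \Eh_x / p^n \Eh_x
\end{equation}
for all $n$ and $\gamma$, all coverings $\Yh$, all sections $s$ of $\Eh$ over $\Yh_n$ and all $y \in Y_x$. It is a continuous representation. For any covering $\Zh$, any frame $e$ over $\Zh_n$ and any $z \in Z_x$ we have
\begin{equation}
\label{eq:frame}
\rho_{\Eh} (\gamma) \equiv e (\gamma z) \, e (z)^{-1} \pmod{p^n} \; .
\end{equation}
\end{prop}

\begin{proof}
Fix $n$, choose $\Zh , e , z$, and put $\rho_n (\gamma) = e (\gamma z) e (z)^{-1}$. Applying (\ref{eq:rule}) to the columns of $e$ shows that $\rho_n$ is the only possible solution modulo $p^n$. To see that it is a solution, let $\Yh , s , y$ be given. On $(\Yh \times_{\eX} \Zh)_n$ we can write $s = e f$ with a column vector $f$ of functions. By lemma \ref{values}, $f$ has the same value $v$ at $(y,z)$ and at $(\gamma y , \gamma z)$. Therefore
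\[
s (\gamma y) = e (\gamma z) \, v = \rho_n (\gamma) \, e (z) \, v = \rho_n (\gamma) \, s (y) \; .
\]
In particular $\rho_n$ does not depend on $\Zh , e , z$. A frame modulo $p^{n+1}$ reduces to a frame modulo $p^n$, so the $\rho_n$ have a limit $\rho_{\Eh}$. By (\ref{eq:rule}) we have $e (\gamma \delta z) = \rho_n (\gamma) \rho_n (\delta) e (z)$, so $\rho_n$ is multiplicative. It equals the identity on the stabilizer of $z$, which is open.
\end{proof}

\begin{rem}
In \cite{DW1} the action of $\gamma$ is defined on a good covering by $s (y) \mapsto s (gy)$, where $g \in G$ satisfies $gy = \gamma y$. This is a case of (\ref{eq:rule}), so the two constructions agree.
\end{rem}

\begin{prop}
\label{integral}
{\bf a} The category $\eB_{\eX_{\eo}}$ is stable under direct sums, tensor products, duals, internal homs and exterior powers, and $\Eh \mapsto \rho_{\Eh}$ respects these operations.\\
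{\bf b} For a morphism $\psi : \Eh \to \Eh'$ in $\eB_{\eX_{\eo}}$ the map $\psi_x$ is $\pi_1 (X,x)$-equivariant.\\
{\bf c} Let $u : \eX' \to \eX$ be a morphism of models extending a morphism $(X' , x') \to (X,x)$. For $\Eh$ in $\eB_{\eX_{\eo}}$ the bundle $u^* \Eh$ lies in $\eB_{\eX'_{\eo}}$, and $\rho_{u^* \Eh} = \rho_{\Eh} \circ u_*$.
\end{prop}

\begin{proof}
{\bf a} Two bundles have frames $e , e'$ modulo $p^n$ on a common covering, namely a fibre product. Apply (\ref{eq:frame}) to the frames $e \oplus e'$, $e \otimes e'$ and so on.\\
{\bf b} Let $s$ be a column of a frame of $\Eh$ modulo $p^n$. Formula (\ref{eq:rule}) for $s$ and for $\psi s$ gives $\psi_x \rho_{\Eh} (\gamma) s (y) = \rho_{\Eh'} (\gamma) \psi_x s (y)$, and the values $s (y)$ generate $\Eh_x / p^n \Eh_x$.\\
{\bf c} Pull back $\Zh$ and $e$ along $u$. The fibre over $x'$ of the new covering is $Z_x$, with $\gamma$ acting as $u_* \gamma$. Now use (\ref{eq:frame}).
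\end{proof}

For $E$ in $\eB_{X_{\C_p}}$ choose a model $\eX$, an object $\Eh$ of $\eB_{\eX_{\eo}}$ and an isomorphism $E \cong \Eh_{\C_p}$. Let $\rho_E$ be the resulting representation $\rho_{\Eh} \otimes \C_p$ on $E_x$. It lies in the category $\Rep_{\pi_1 (X,x)} (\C_p)$ of continuous finite dimensional representations. The next theorem contains Theorems 23 and 25\,{\bf a} of \cite{DW1}.

\begin{theorem}
\label{main}
Let $(X,x)$ and $(X',x')$ be pointed smooth projective varieties over $\oQ_p$, and let $A , A'$ be abelian varieties with good reduction.

{\bf a} The categories $\eB_{X_{\C_p}}$ and $\eB^{\abb}_{A_{\C_p}}$ are additive and stable under tensor products, duals, internal homs and exterior powers.

{\bf b} The representation $\rho_E$ is independent of the choices. The assignments $E \mapsto \rho_E$ and $\psi \mapsto \psi_x$ define an exact $\C_p$-linear functor
\[
\rho : \eB_{X_{\C_p}} \longrightarrow \Rep_{\pi_1 (X,x)} (\C_p)
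\]
which respects the operations in {\bf a}.

{\bf c} For every morphism $u : (X',x') \to (X,x)$, the exact tensor functor $u^*$ maps $\eB_{X_{\C_p}}$ to $\eB_{X'_{\C_p}}$, and $\rho_{u^* E} = \rho_E \circ u_*$. Pullback along a homomorphism $A' \to A$ maps $\eB^{\abb}_{A_{\C_p}}$ to $\eB^{\abb}_{A'_{\C_p}}$.

{\bf d} Suppose that $(X,x)$ and $A$ are defined over a finite extension $K$ of $\Q_p$. Conjugation by $\sigma \in \Gal (\oQ_p / K)$ preserves $\eB_{X_{\C_p}}$ and $\eB^{\abb}_{A_{\C_p}}$ and commutes with $\rho$. Explicitly, if $\sigma_*$ denotes the action of $\sigma$ on $\pi_1 (X,x)$, then
\[
\rho_{{}^{\sigma}\!E} (\sigma_* \gamma) = \sigma \circ \rho_E (\gamma) \circ \sigma^{-1} \; .
\]

{\bf e} If $X$ is a curve, every object of $\eB_{X_{\C_p}}$ has degree zero. The determinant of every object of $\eB^{\abb}_{A_{\C_p}}$ lies in $\Pic^0 (A_{\C_p})$.

{\bf f} The category $\eB^{\abb}_{A_{\C_p}}$ contains $\Pic^0 (A_{\C_p})$ and is stable under extensions. Let $X$ be a curve whose Jacobian has good reduction, for example a curve with a smooth model. Then $\eB_{X_{\C_p}}$ contains the line bundles of degree zero and all extensions of one trivial bundle by another.
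\end{theorem}

\begin{proof}
Let $u : X' \to X$ be a morphism and let $\eX' , \eX$ be models. By (A) the closure of the graph of $u$ in $\eX' \times \eX$ is a model of $X'$ which maps to both $\eX'$ and $\eX$. Taking $u = \id$ and using proposition \ref{integral}\,{\bf c}, we can move the chosen extensions $\Eh , \Eh'$ of two bundles $E , E'$ to a common model without changing their representations.

{\bf a}, {\bf b} On a common model, $\Hom (E , E') = \Hom (\Eh , \Eh') [1/p]$. So by proposition \ref{integral}\,{\bf b} every $\psi : E \to E'$ is equivariant on the fibre at $x$. This gives functoriality and, for $\psi = \id$, independence of the choices. Taking fibres is exact. The remaining assertions follow from proposition \ref{integral}\,{\bf a}. For $\eB^{\abb}$ note that the covering $NN'$ factors through both $N$ and $N'$.

{\bf c} We have just seen that $u$ extends to a morphism from some model of $X'$ to any given model of $X$, so proposition \ref{integral}\,{\bf c} applies. A homomorphism $A' \to A$ extends to the abelian schemes (\cite{BLR} 1.2, Proposition 8) and commutes with multiplication by $N$.

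{\bf d} Conjugation by $\sigma$ carries models, coverings and frames to objects of the same kind, and $\sigma (\gamma z) = (\sigma_* \gamma) (\sigma z)$. Apply $\sigma$ to (\ref{eq:frame}). On morphisms we have $({}^{\sigma} \psi)_x = \sigma \circ \psi_x \circ \sigma^{-1}$ by definition.

{\bf e} Let $\Lh = \det \Eh$, and choose a covering on which $\Lh$ is trivial modulo $p$. In the curve case apply (C) to the closure of a component $Y^0$ of its generic fibre. This gives $\deg (Y^0 / X) \deg E = 0$.

In the abelian case let $\hAh$ be the dual abelian scheme, and let $\lambda_{\Lh} : \Ah_{\eo} \to \hAh_{\eo}$ be the homomorphism $a \mapsto t_a^* \Lh \otimes \Lh^{-1}$. For some $N$ the map $\lambda_{N^* \Lh} = N^2 \lambda_{\Lh}$ vanishes on the special fibre. It then vanishes on the generic fibre, because the torsion points of order prime to $p$ are dense and specialize injectively. So $\lambda_{\Lh} = 0$, which means that $\det E$ lies in $\Pic^0$, \cite{Mu} \S\,8.

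{\bf f} Pullback along $N : \Ah \to \Ah$ is multiplication by $N$ on $\hAh$. Hence it is also multiplication by $N$ on $H^1 (\Ah_n , \Oh) = \Lie \hAh_n$, cf. \cite{BLR} 8.4, Theorem 1.

A line bundle in $\Pic^0 (A_{\C_p}) = \hAh (\eo)$ extends to a line bundle $\Lh$ on $\Ah_{\eo}$. The group $\hAh (\eo_n)$ is torsion, because $\eo_n$ is a union of finite rings. Thus $N^* \Lh_n$ is trivial for a suitable $N$.

Let $E$ be an extension of $E''$ by $E'$, where $E' , E''$ lie in $\eB^{\abb}_{A_{\C_p}}$ and come from bundles $\Eh' , \Eh''$ on $\Ah_{\eo}$ as in the definition. We have $\Ext^1 (E'' , E') = \Ext^1 (\Eh'' , \Eh') [1/p]$, and multiplying the extension class by a power of $p$ does not change the bundle $E$. So $E$ is the generic fibre of an extension $\Eh$ of $\Eh''$ by $\Eh'$. Given $n$, choose $N$ such that $N^* \Eh'_n$ and $N^* \Eh''_n$ are trivial. The class of $N^* \Eh_n$ is a matrix with entries in $H^1 (\Ah_n , \Oh)$, and pullback along $p^n$ kills it. Hence $(p^n N)^* \Eh_n$ is trivial.

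For a curve $X$, let $h : X \to A$ be the Albanese map with $h (x) = 0$. Over $\C_p$ the map $h^*$ is bijective on $\Pic^0$ and on $H^1 (\Oh)$. So the bundles in question are pullbacks of objects of $\eB^{\abb}_{A_{\C_p}}$, and {\bf c} applies.
\end{proof}

\begin{cor}
Let $A$ be an elliptic curve with good reduction. An indecomposable bundle lies in $\eB_{A_{\C_p}}$ if and only if its degree is zero, and then it lies in $\eB^{\abb}_{A_{\C_p}}$.
\end{cor}

\begin{proof}
By \cite{At} Theorem 5, an indecomposable bundle of degree zero is a successive extension of line bundles of degree zero. Apply {\bf e} and {\bf f}.
\end{proof}

\section{Tate's character and the Hodge--Tate map}

Let $A$ be the generic fibre of an abelian scheme $\Ah$. An element $\gamma = (\gamma_N)$ of $\pi_1 (A,0) = TA = \varprojlim A [N] (\oQ_p)$ acts on the fibre over $0$ of the covering $N$ as translation by $\gamma_N$.

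Let $H$ be either $\Ge_m = \GL_1$, or $\Ge_a$ embedded in $\GL_2$ by $t \mapsto \left( \begin{smallmatrix} 1 & t \\ 0 & 1 \end{smallmatrix} \right)$. Consider an extension of commutative group schemes
\[
0 \longrightarrow H \longrightarrow P \stackrel{q}{\longrightarrow} \Ah_{\eo} \longrightarrow 0 \; ,
\]
and let $\Eh$ be the vector bundle associated with the $H$-torsor $P$. A point $w$ of $P$ is a frame of the fibre of $\Eh$ at $q (w)$. We write endomorphisms of $\Eh_0$ as matrices with respect to the frame given by the neutral element of $P$.

\begin{lemma}
\label{lift}
Suppose that for each $n$ there are an integer $N \ge 1$ and a homomorphism $e : \Ah_n \to P_n$ with $q \circ e = N$. Then $\Eh$ lies in $\eB_{\Ah_{\eo}}$, and for any such $e$ the reduction of $\rho_{\Eh} (\gamma)$ modulo $p^n$ is $e (\gamma_N) \in H (\eo_n)$.
\end{lemma}

\begin{proof}
The map $e$ is a frame of $N^* \Eh_n$, and $e (0)$ is the neutral element. Apply (\ref{eq:frame}) with $z = 0$.
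\end{proof}

We recall the two maps with which $\rho$ is to be compared, using the conventions of \cite{DW1}.

The first is $\alpha : \Pic^0 (A_{\C_p}) \to \Hom_c (TA , \C_p^*)$, defined in \cite{DW1} \S\,2 following Tate \cite{Ta} \S\,4. Here $\Hom_c$ denotes continuous homomorphisms. A line bundle $L$ in $\Pic^0 (A_{\C_p}) = \hAh (\eo) = \Ext^1 (\Ah_{\eo} , \Ge_m)$ corresponds to an extension $P$ whose associated bundle has generic fibre $L$. Let $N$ annihilate the class of $P_n$ in the torsion group $\hAh (\eo_n)$. By Cartier duality, $P_n$ is the pushout of
\[
0 \longrightarrow \Ah_n [N] \longrightarrow \Ah_n \stackrel{N}{\longrightarrow} \Ah_n \longrightarrow 0
\]
along a unique character $\chi : \Ah_n [N] \to \Ge_m$. One defines $\alpha$ by
\begin{equation}
\label{eq:alpha}
\alpha (L) (\gamma) \equiv \chi (\gamma_N) \pmod{p^n} \; .
\end{equation}

The second is the Hodge--Tate map
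\[
\theta^* : H^1 (A_{\C_p} , \Oh) \longrightarrow H^1_{\et} (A , \Q_p) \otimes \C_p = \Hom_c (TA , \C_p) \; .
\]
As in \cite{DW1} we use its description by Faltings and Coleman, see \cite{Co}. Let $0 \to \omega \to V \to \Ah_{\eo} \to 0$ be the universal vectorial extension. Then $H^1 (\Ah_{\eo} , \Oh)$ is the dual of $\omega$, and the pushout $P$ of $V$ along $c \in H^1 (\Ah_{\eo} , \Oh)$ is a $\Ge_a$-torsor of class $c$, \cite{MM} chapter I. The associated bundle is the extension of $\Oh$ by $\Oh$ with class $c$. Define $\theta (\gamma) \in \omega (\eo)$ modulo $p^n$ as $p^n$ times a lift of $\gamma_{p^n}$ to $V (\eo)$. Then $\theta^* (c) = c \circ \theta$. In other words,
\begin{equation}
\label{eq:theta}
\theta^* (c) (\gamma) \equiv p^n w \pmod{p^n} \quad \mbox{for any} \; w \in P (\eo) \; \mbox{with} \; q (w) = \gamma_{p^n} \; .
\end{equation}
Here the multiple $p^n w$ is taken in $P (\eo)$ and lies in the subgroup $\Ge_a (\eo) = \eo$.

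For a curve $X$ whose Jacobian has good reduction, both maps come from those of the Albanese variety via $h : X \to A$. One has $\alpha (h^* L) = \alpha (L) \circ h_*$ by definition, and $\theta^* (h^* c) = \theta^* (c) \circ h_*$ since the Hodge--Tate decomposition is functorial.

In both cases theorem \ref{main}\,{\bf f} shows that the extensions of $\Oh$ by $\Oh$ in our categories are classified by $H^1 (X_{\C_p} , \Oh)$. An extension of the trivial representation $\C_p$ by itself is classified by its upper right matrix entry. Hence the exact functor $\rho$ induces a linear map
\[
\rho_* : H^1 (X_{\C_p} , \Oh) \longrightarrow \Hom_c (\pi_1 (X,x) , \C_p) = H^1_{\et} (X , \Q_p) \otimes \C_p \; .
\]
The following result contains Theorems 25\,{\bf b} and 26 of \cite{DW1}, which were published in \cite{DW3}.

\begin{theorem}
\label{compare}
Let $X$ be an abelian variety with good reduction, or a curve whose Jacobian has good reduction.\\
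{\bf a} We have $\rho_L = \alpha (L)$ for all $L$ in $\Pic^0 (X_{\C_p})$.\\
{\bf b} The map $\rho_*$ is the Hodge--Tate map $\theta^*$.
\end{theorem}

\begin{proof}
By theorem \ref{main}\,{\bf c} applied to $h$ we may assume that $X = A$.

{\bf a} The pushout defining $\chi$ comes with a homomorphism $e : \Ah_n \to P_n$ which satisfies $q \circ e = N$ and restricts to $\chi$ on $\Ah_n [N]$. Compare lemma \ref{lift} with (\ref{eq:alpha}).

{\bf b} By linearity we may take $c$ in $H^1 (\Ah_{\eo} , \Oh)$. Let $P$ be the corresponding extension. Multiplication by $p^n$ on $P_n$ kills the subgroup $\Ge_a$. So it equals $e \circ q$ for a homomorphism $e : \Ah_n \to P_n$, and $q \circ e = p^n$. For $w$ as in (\ref{eq:theta}) we get $e (\gamma_{p^n}) = p^n w$ in $P (\eo_n)$. Now apply lemma \ref{lift}.
\end{proof}

\begin{rem}
Neither homomorphism $e$ is new. The first is used in the proof of \cite{DW1} Theorem 25. The second underlies the description of $V$ modulo $p^n$ in \cite{MM} chapter I, (2.6.2).
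\end{rem}

The same computation gives the other relation with the Hodge--Tate map, proved in \cite{DW1} \S\,3. The analytic structure on $\Hom_c (TA , \C_p^*)$ is given by evaluation on a basis of $TA$.

\begin{cor}
The homomorphism $\alpha$ is locally analytic, and $\Lie \alpha = \theta^*$.
\end{cor}

\begin{proof}
Modulo $p^n$ the series $\epsilon (t) = \exp (p^2 t)$ is a polynomial and defines a homomorphism $\Ge_a \to \Ge_m$. For every $\eo_n$-algebra $B$, pushout along $\epsilon$ gives a homomorphism
\[
H^1 (\Ah_B , \Oh) = \Ext^1 (\Ah_B , \Ge_a) \longrightarrow \Ext^1 (\Ah_B , \Ge_m) = \hAh (B) \; .
\]
As $n$ and $B$ vary, these maps form a morphism of $p$-adic formal schemes. We obtain an analytic homomorphism $\ell : H^1 (\Ah_{\eo} , \Oh) \to \hA (\C_p)$. If $\eta^2 = 0$, then $\epsilon (\eta t) = 1 + p^2 \eta t$. So the derivative of $\ell$ at $0$ is multiplication by $p^2$, and $\ell$ is a chart near $0$. Compose the map $e$ from the proof of {\bf b} with $P_n \to \epsilon_* P_n$. Then lemma \ref{lift} and theorem \ref{compare}\,{\bf a} give
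\[
\alpha (\ell (c)) (\gamma) = \exp (p^2 \, \theta^* (c) (\gamma)) \; ,
\]
and both assertions follow.
\end{proof}

\section{Open questions}

Two further parts of the theory are not reached by the arguments above.

{\bf a} The functor $\rho$ is fully faithful, by work of Xu \cite{Xu} for curves and of W\"urthen \cite{Wu} in general. Both proofs use $p$-adic Hodge theory. Is there an argument at the level of lemma \ref{values}? By theorem \ref{compare} it would also prove that $\alpha$ and $\theta^*$ are injective.

{\bf b} In \cite{DW2} and \cite{DW4}, frames modulo all $p^n$ on possibly ramified coverings are constructed from a semistability condition on the special fibre. This requires killing cohomology classes on suitable coverings. Can that step also be carried out without improving the models?

\end{document}
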